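\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\caW}{\mathcal W}
\newcommand{\caR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Absence of an intermediate phase for Polaron path measures]{Absence of an intermediate phase for Polaron path measures with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
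We study Brownian motion perturbed by the attractive pair potential $\alpha(1+|t|)^{-\xi}V(x)$, where $1<\xi<2$ and $V$ is the Coulomb potential or another decaying mixture of Gaussians. We show that a single monotone curve divides the parameter space into two phases. On one side a functional central limit theorem holds with positive diffusion constant. On the other the mean square displacement is bounded. The roughening transition is thus sharp in $\xi$ for every $\alpha$, and sharp in $\alpha$ for all but countably many $\xi$. The proof is non-perturbative. It treats the Mukherjee--Varadhan representation as a random electrical network and uses a covering estimate derived from Foster's theorem.}

\vspace{1mm}\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60K35, 60F17, 60G55, 82B26, 81S40}
\end{quote}

\section{Introduction}

A quantum particle coupled to a Bose field deforms the field around itself and is attracted by the deformation. One of the oldest questions about such polarons is whether this attraction can immobilize the particle. Feynman's path integral \cite{Fe55} turns this into a question about the Polaron path measure
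\begin{equation}\label{eq:measure}
\bbP_{g,T}(\dd\mathbf x)=\frac1{Z_{g,2T}}\exp\Big(\frac12\int_{-T}^T\int_{-T}^T g(|t-s|)\,V(\mathbf x_t-\mathbf x_s)\,\dd s\,\dd t\Big)\caW(\dd\mathbf x).
\end{equation}
Here $\caW$ is the law of the increments $X_{s,t}=\mathbf x_t-\mathbf x_s$ of Brownian motion in $\R^d$, and the coupling constant is included in the memory function $g$. A mobile particle corresponds to diffusive paths, and the diffusion constant is its inverse effective mass \cite{DySp20}. A self-trapped particle corresponds to paths with bounded mean square displacement.

For the Fr\"ohlich polaron, where $g(t)=\alpha e^{-t}$ and $V(x)=1/|x|$, there is no self-trapping; see the review \cite{GL91}. Mukherjee and Varadhan \cite{MV20} proved a central limit theorem for this model by writing \eqref{eq:measure} as a mixture of Gaussian measures. Betz and Polzer \cite{BP22} obtained a functional central limit theorem for a large class of potentials from the growth condition
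\begin{equation}\label{GC}
\limsup_{T\to\infty}\frac{Z_{g,2T}}{Z_{g,T}^2}<\infty,\tag{GC}
\end{equation}
which the Fr\"ohlich polaron satisfies at every coupling. The divergence of its effective mass as $\alpha\to\infty$ has since been bounded from below by probabilistic methods \cite{BP23,Se24,BMSV} and determined to leading order in \cite{BrSe,Br24}.

When the field has many modes of low frequency, $g$ decays only like a power $t^{-\xi}$. Spohn \cite{Sp86} related self-trapping to the roughening transition of a one-dimensional interface with long-range forces. The central limit theorems of \cite{BeSp05,Gu06,Mu22} need faster decay than the range $1<\xi<2$ in which such a transition is expected. For slow decay, Osada and Spohn \cite{OS99} proved non-uniqueness of Gibbs measures in an external potential. More recently, Betz, Schmidt and Sellke bounded the mean square displacement from above by Gaussian domination \cite{BSS}. They have also applied this method to long-range attraction and confirmed predictions of \cite{Sp86}; see the account and references in \cite[Section 2]{SS26}.

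Sufficient conditions for diffusion and for confinement leave open what happens between the two regimes. There could be a subdiffusive phase, as there is for $V(x)=-|x|^2$ and $2<\xi<3$, where the mean square displacement grows like $T^{\xi-2}$. There could also be a phase in which the path is diffusive but \eqref{GC} fails.

In this paper we show that neither occurs for decaying potentials that are mixtures of Gaussians, including the Coulomb potential. Whenever \eqref{GC} fails, increasing the tail of $g$ by a power of a logarithm makes the mean square displacement bounded. For $g(t)=\alpha(1+t)^{-\xi}$ there are therefore only two phases, separated by a curve. Off this curve, \eqref{GC} is necessary as well as sufficient for a non-degenerate central limit theorem.

Section \ref{sec:results} contains the results and discusses their scope. Section \ref{sec:outline} introduces the network representation and states the two main steps of the proof, which are carried out in Sections \ref{sec:networks} and \ref{sec:criterion}. The theorems are deduced in Section \ref{sec:main}. Section \ref{sec:location} locates the critical curve, and Section \ref{sec:infinite} describes the localized phase in infinite volume. An appendix recalls the underlying quantum models.

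\section{Results}\label{sec:results}

Throughout, $d\geq1$ and $V:\R^d\to(0,\infty]$ satisfies the following assumptions.\\[2mm]
(V1): $V(x)=\int e^{-u|x|^2/2}\mu(\dd u)$ for a non-zero measure $\mu$ on $(0,\infty)$.\\[1mm]
(V2): $V(x)\leq C_V|x|^{-\theta}$ for all $x\neq0$, where $C_V<\infty$ and $0<\theta<\min(d,2)$.\\[2mm]
Examples are the Riesz potentials $|x|^{-\theta}$, the Yukawa potential for $d\geq2$, Gaussians, and negative powers of $1+|x|^2$.

A \emph{memory function} is a bounded, integrable function $g:[0,\infty)\to[0,\infty)$. We call $g$ \emph{localizing} if
\[
\sup_{T>0}\ \sup_{s,t\in[-T,T]}\bbE_{g,T}\big[|X_{s,t}|^2\big]<\infty .
\]
We will see that localization and \eqref{GC} exclude each other. We use the following result of \cite[Section 2]{BP22}. Its hypotheses are \eqref{GC}, finite partition functions, and a positive, even pair potential that is quasiconcave in $x$.

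\begin{thrm}[Betz--Polzer]\label{thm:BP}
Let $g$ be a strictly positive memory function satisfying \eqref{GC}. Then $\bbP_{g,T}$ converges to a measure $\bbP_{g,\infty}$, in total variation on the increments in any bounded interval. Under $\bbP_{g,\infty}$, the process $(n^{-1/2}X_{0,nt})_{t\in\R}$ converges in law to $\sigma$ times a standard Brownian motion, where $0<\sigma\leq1$.
\end{thrm}

Our first result describes what happens when this theorem does not apply.

\begin{thrm}[Dichotomy]\label{thm:dichotomy}
Let $g$ be a strictly positive, non-increasing memory function. Assume that for some $\xi\in(1,2)$ and $c>0$,
\begin{equation}\label{eq:regular}
g(\lambda t)\geq c\lambda^{-\xi}g(t)\qquad\text{for all }\lambda,t\geq1 .
\end{equation}
If \eqref{GC} fails for $g$, then $g+h$ is localizing for every memory function $h$ with
\[
\liminf_{t\to\infty}\frac{h(t)}{g(t)(\log t)^{12}}>0 .
\]
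\end{thrm}

The function $h$ may have an arbitrarily small prefactor and may vanish on an arbitrarily long initial interval. We apply the theorem to
\[
g_{\alpha,\xi}(t)=\alpha(1+t)^{-\xi},\qquad \alpha>0,\ \xi>1 .
\]

\begin{thrm}[Phase diagram]\label{thm:diagram}
There is a non-decreasing, right-continuous function $\alpha_c:(1,2)\to[0,\infty)$ with the following properties for $\xi\in(1,2)$ and $\alpha>0$.\\[1mm]
a) $g_{\alpha,\xi}$ is localizing if and only if $\alpha>\alpha_c(\xi)$.\\[1mm]
b) If $\alpha<\alpha_c(\xi-)$, then \eqref{GC} and the conclusions of Theorem \ref{thm:BP} hold for $g_{\alpha,\xi}$.\\[1mm]
In particular, the two thresholds coincide for all but countably many $\xi$. Moreover, for every $\alpha>0$ there is $\xi_c(\alpha)\in[1,2]$ such that $g_{\alpha,\xi}$ is localizing for $1<\xi<\xi_c(\alpha)$ and satisfies \eqref{GC} for all $\xi>\xi_c(\alpha)$.
\end{thrm}

By the \emph{critical curve} we mean the graph of $\alpha_c$ with any jumps filled in by vertical segments. On this curve the path is not localized, and for Riesz potentials we have a quantitative bound.

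\begin{thrm}[Roughness up to the critical curve]\label{thm:rough}
Let $V(x)=|x|^{-\theta}$, $\xi\in(1,2)$ and $0<\alpha\leq\alpha_c(\xi)$. Then there is $c>0$ such that for all large $T$,
\[
\frac1{2T}\int_{-T}^T\bbE_{g_{\alpha,\xi},T}\big[|X_{0,s}|^2\big]\,\dd s\geq c\,\Big(\frac{T^{2-\xi}}{(\log T)^2}\Big)^{2/\theta}.
\]
\end{thrm}

The next proposition shows that both phases occur. It is not needed for the dichotomy.

\begin{prop}\label{prop:location}
Let $g$ be a memory function.\\[1mm]
a) If $\int_0^\infty t\,g(t)\,\dd t<\infty$, then \eqref{GC} holds.\\[1mm]
b) There is $\eps_*>0$, depending only on $d$, $\theta$ and $C_V$, such that \eqref{GC} holds if $\int_0^\infty t^{1-\theta/2}g(t)\,\dd t\leq\eps_*$. Hence $\alpha_c(\xi)>0$ for $2-\theta/2<\xi<2$.\\[1mm]
c) If $V(x)=|x|^{-\theta}$, then $\alpha_c(\xi)=0$ for $1<\xi\leq2-\theta/2$.
\end{prop}

\begin{cor}
Let $d=3$ and $V(x)=1/|x|$. For $1<\xi\leq3/2$ the path is localized at every coupling, and for $\xi>2$ it is diffusive at every coupling. For $3/2<\xi<2$ we have $0<\alpha_c(\xi)<\infty$, and the path is localized exactly for $\alpha>\alpha_c(\xi)$. For all but countably many of these $\xi$, the functional central limit theorem holds for every $\alpha<\alpha_c(\xi)$.
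\end{cor}

We end this section by comparing with earlier work. Our main contribution is that the two phases meet. We claim no priority for the existence of a localized regime as such. We know of no published result that excludes an intermediate phase for measures of the form \eqref{eq:measure}.

The Gaussian representation and its variational formula come from \cite{MV20}. Stochastic monotonicity of the mixing measure was established for the polaron by Bazaes, Mukherjee, Sellke and Varadhan \cite{BMSV}; see also \cite{SO26}. Sharpness for percolation and random-cluster models \cite{AB87,DRT19} is proved by differential inequalities for connection probabilities. Here the network is always connected and the relevant observable is an effective resistance, so we argue differently.

Our results have three limitations. First, we do not prove that $\alpha_c$ is continuous. At a jump, Theorem \ref{thm:diagram} would leave \eqref{GC} undecided for $\alpha_c(\xi-)\leq\alpha\leq\alpha_c(\xi)$. Second, we do not determine the order of the transition or the behaviour at $\xi=2$ for large $\alpha$. Third, the method needs (V1), which is stronger than the quasiconcavity assumed in \cite{BP22}.

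\section{Outline of the proof}\label{sec:outline}

A \emph{bond} is a triple $b=(s,t,u)$ with endpoints $s<t$ and conductance $u>0$. Its length is $t-s$, and it \emph{covers} the points of $(s,t)$. A \emph{configuration} $\omega$ is a finite collection of bonds. We write $\omega+\omega'$ for superposition and $\omega\leq\omega'$ for inclusion. For absolutely continuous $f:\R\to\R$ with $f'\in L^2$, and for $y\in L^2(\R)$, put
\[
Q_\omega(f)=\int_\R f'(x)^2\,\dd x+\sum_{(s,t,u)\in\omega}u\big(f(t)-f(s)\big)^2,\qquad
\|y\|_\omega^2=\sup_{f'\neq0}\frac{\langle y,f'\rangle^2}{Q_\omega(f)} .
\]
This is a Hilbert norm, and it decreases when bonds are added. Let $e_s=\1_{[0,s]}$ for $s\geq0$ and $e_s=-\1_{[s,0]}$ for $s<0$. Then
\[
R_\omega(s,t)=\|e_t-e_s\|_\omega^2
\]
is the effective resistance in the network formed by the bonds and by the real line, viewed as a wire of unit resistance per length. In particular $R_\omega$ is a metric, $R_\omega(s,t)\leq|t-s|$, and $R_\omega(s,t)\leq1/u$ if $(s,t,u)\in\omega$. We refer to \cite{LP16} for standard facts about networks.

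Let $F(\omega)=\bbE_\caW[\exp(-\frac12\sum_{\omega}u|X_{s,t}|^2)]$, and let $\mathbf P_\omega$ be $\caW$ reweighted by the same exponential and normalized. Under $\mathbf P_\omega$ the coordinates are independent centered Gaussian processes, and each coordinate of $\int y\,\dd X$ has variance $\|y\|_\omega^2$. Hence
\begin{equation}\label{eq:lambda}
\lambda(b,\omega):=\frac{F(\omega+b)}{F(\omega)}=\big(1+uR_\omega(s,t)\big)^{-d/2},
\end{equation}
which is increasing in $\omega$.

A \emph{kernel} is a bounded measurable function $J\geq0$ on the set of bonds which vanishes unless $s,t$ lie in some bounded interval $I$. Put $\nu_J(\dd b)=J(b)\,\dd s\,\dd t\,\mu(\dd u)$. For a configuration $\eta$, we define a probability measure $\Gamma_J^\eta$ on configurations by
\begin{equation}\label{eq:Gamma}
\Gamma_J^\eta[\phi]=\frac1{Z_J^\eta}\sum_{n\geq0}\frac1{n!}\int\phi(b_1+\dots+b_n)\frac{F(\eta+b_1+\dots+b_n)}{F(\eta)}\,\nu_J^{\otimes n}(\dd b).
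\end{equation}
Square brackets denote expectations, and we omit $\eta$ when it is empty. The normalization is finite. Indeed, by (V1) and Jensen's inequality,
\[
F(\eta)Z_J^\eta\leq\bbE_\caW\Big[\exp\Big(\|J\|_\infty|I|\int_0^{|I|}V(X_{0,t})\,\dd t\Big)\Big],
\]
and $V$ is in the Kato class by (V2); see \cite{AS82}.

We write $\Gamma_{g,I}$ when $J=g(t-s)\1_{\{s,t\in I\}}$, and $\Gamma_{g,T}=\Gamma_{g,[-T,T]}$. Expanding the exponential in \eqref{eq:measure} as in \cite{MV20} gives
\begin{equation}\label{eq:mixture}
\bbP_{g,T}=\int\mathbf P_\omega\,\Gamma_{g,T}(\dd\omega),\qquad
\bbE_{g,T}\big[|X_{s,t}|^2\big]=d\,\Gamma_{g,T}[R_\omega(s,t)] .
\end{equation}
The function $F$ factorizes over configurations in intervals with disjoint interiors. So if $N(\omega)$ denotes the number of bonds covering $0$, then, as in \cite{BP22},
\begin{equation}\label{eq:GCN}
Z_{g,T}^2/Z_{g,2T}=\Gamma_{g,T}(N=0).
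\end{equation}

We need two functions of a resistance $r>0$,
\[
\varphi(r)=\int(1+ur)^{-d/2}\mu(\dd u)=\bbE_\caW[V(X_{0,r})],\qquad
\chi(r)=\int_{[1/r,\infty)}(ur)^{-d/2}\mu(\dd u).
\]
We have $\chi(r)>0$ for large $r$. With $C_0=C_0(d,\theta,C_V)$ and any $K\geq1$,
\begin{gather}
2^{-d/2}\chi(r)\leq\varphi(r)\leq C_0r^{-\theta/2},\qquad \chi(Kr)\geq K^{-d/2}\chi(r),\label{eq:chi}\\
\varphi(r)\leq2^{d/2}\sum_{i\in\Z:\,2^i\geq r}\chi(2^i).\label{eq:dyadic}
\end{gather}
For \eqref{eq:dyadic}, note that the least $i$ with $2^i\geq\max(r,1/u)$ satisfies $u2^i\leq2(1+ur)$.

The main observable is the largest volume of a resistance ball in an interval $I$,
\[
v_I(r)=\sup_{z\in\R}\big|\{s\in I:R_\omega(s,z)<r\}\big| .
\]
It is increasing in $\omega$. By Fatou's lemma the supremum may be restricted to rational $z$. Thus $v_I(r)$ is measurable, and we can choose measurably a ball whose intersection with $I$ has measure at least $v_I(r)/2$. We call this intersection the \emph{selected $r$-ball} of $I$.

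Consider two balls of radius $r$ and volume $v$ at time distance $\ell$. Once a bond of conductance at least $1/r$ joins them, the mean number of further such bonds is at least of order $g(\ell)\chi(r)v^2$. Both steps of the proof concern this quantity. Let $M=\lceil6/\min(\theta,2-\theta)\rceil$ and
\[
H_{k,i}=\big\{g(2^{k-1})\,\chi(2^i)\,v_{[-2^k,2^k]}(2^{i+3})^2>k^{-3}\big\}.
\]

\begin{prop}[Large balls]\label{prop:balls}
Let $g$ be a non-increasing memory function for which \eqref{GC} fails. Then for infinitely many $k\in\mathbb N$ there are $i\in\Z$ with $|i|\leq Mk$ and $T>0$ such that $\Gamma_{g,T}(H_{k,i})>k^{-3}$.
\end{prop}

The number of bonds covering the origin may be very large, and a current can spread over all of them. The key estimate, Lemma \ref{lem:foster}, nevertheless bounds the rate at which further such bonds appear by a \emph{linear} function of $N$, with a slope controlled by the volumes of balls. If the balls are small, the slope is less than one, and the resulting inequality for $N$ closes. Any higher power of $N$ would be useless here.

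\begin{prop}[Localization criterion]\label{prop:criterion}
For $\xi\in(1,2)$ there is $C_*=C_*(d,\xi)$ with the following property. Let $g,h$ be memory functions, and let $\ell,r,\kappa,T>0$ and $\rho\in(0,1]$ satisfy
\begin{enumerate}
\item[(i)] $\Gamma_{g,T}[v_{[-\ell,\ell]}(r)]\geq\rho\ell$,
\item[(ii)] $h(t)\geq\kappa(t/\ell)^{-\xi}$ for $t\geq2\ell$,
\item[(iii)] $\kappa\rho^2\ell^2\chi(r)\geq C_*\log^2(2+\ell/r+1/\rho)$.
\end{enumerate}
Then $g+h$ is localizing.
\end{prop}

This is proved by merging balls on successive scales. The scheme is modelled on long-range percolation, namely on the renormalization of Newman and Schulman \cite{NS86} and on Hutchcroft's observation that one sufficiently large cluster starts a runaway growth \cite{Hu22}. In our setting the resistance radius must also stay bounded. We achieve this by comparing time averages of the path, a device also used in \cite{Se24}. Hypothesis (i) involves only a first moment, and (iii) loses only logarithms. This is why Proposition \ref{prop:balls} is enough as input.

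Below, $c$ and $C$ are positive constants that may change from line to line.

\section{Gibbs measures on electrical networks}\label{sec:networks}

We first record three consequences of \eqref{eq:Gamma}. Singling out one bond gives, for $\phi\geq0$,
\begin{equation}\label{eq:GNZ}
\Gamma_J^\eta\Big[\sum_{b\in\omega}\phi(b,\omega)\Big]=\Gamma_J^\eta\Big[\int\phi(b,\omega+b)\,\lambda(b,\eta+\omega)\,\nu_J(\dd b)\Big].
\end{equation}
Next, let $S$ be a measurable set of bonds. Given the part $\omega'$ of $\omega$ outside $S$, the part in $S$ has law $\Gamma_{J\1_S}^{\eta+\omega'}$. Finally, taking the Wiener integral in $F$ outside the sum shows that $\Gamma_J$ is a mixture of Poisson processes. Jensen's inequality then yields
\begin{equation}\label{eq:void}
\Gamma_J(\omega(S)=0)\geq\exp\big(-\Gamma_J[\omega(S)]\big),
\end{equation}
where $\omega(S)$ is the number of bonds in $S$.

\begin{lemma}\label{lem:compare}
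a) If $J\leq J'$ and $\eta\leq\eta'$, then $\Gamma_{J'}^{\eta'}$ stochastically dominates $\Gamma_J^\eta$.\\[1mm]
b) $\Gamma_J^\eta$ dominates the Poisson process with intensity $\lambda(b,\eta)\nu_J(\dd b)$.\\[1mm]
c) Sample $\omega_1,\dots,\omega_n$ in turn, where $\omega_j$ has conditional law $\Gamma_{J_j}^{\eta+\omega_1+\dots+\omega_{j-1}}$. Then $\Gamma^\eta_{J_1+\dots+J_n}$ dominates the law of $\omega_1+\dots+\omega_n$.
\end{lemma}

\begin{proof}
We use Preston's comparison theorem \cite{GK97}. Consider two point processes with hereditary densities with respect to a Poisson process of finite diffuse intensity. If their conditional intensities satisfy $p(b,\omega)\leq p'(b,\omega')$ whenever $\omega\leq\omega'$, then the second process dominates the first.

The measure $\mu$ is finite on $(0,u_0]$ for each $u_0$. Conditioning our processes to have no bond with $u>u_0$ leaves the conditional intensities of the other bonds unchanged, and the conditioned laws converge in total variation as $u_0\to\infty$. So the theorem applies, and a) and b) follow from \eqref{eq:lambda}.

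For c), the binomial theorem shows that $\Gamma^\eta_{J+J'}$ is the law of a sum $\omega+\omega'$. Here $\omega'$ has conditional law $\Gamma_{J'}^{\eta+\omega}$, and the law of $\omega$ has density proportional to $Z_{J'}^{\eta+\omega}$ with respect to $\Gamma_J^\eta$. The ratios of $F$ in \eqref{eq:Gamma} are products of factors \eqref{eq:lambda}, so this density is increasing in $\omega$. By the comparison theorem, the law of $\omega$ dominates $\Gamma_J^\eta$. For increasing $\phi$, the map $\omega\mapsto\Gamma_{J'}^{\eta+\omega}[\phi(\omega+\cdot)]$ is increasing by a). Now take $J=J_1+\dots+J_{n-1}$ and $J'=J_n$, and use induction on $n$.
\end{proof}

We refer to a step in c) as \emph{adding the kernel} $J_j$. By a), \eqref{eq:mixture} and \eqref{eq:GCN}, localization passes to larger memory functions and \eqref{GC} passes to smaller ones. Also, \eqref{GC} is equivalent to $z:=\inf_T\Gamma_{g,T}(N=0)>0$.

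In that case every point is uncovered with probability at least $z$, by a) and translation invariance. Choosing $f'$ to be the indicator of the uncovered part of $[-T,T]$ shows that $R_\omega(-T,T)$ is at least the measure of that part. Thus $\Gamma_{g,T}[R_\omega(-T,T)]\geq2zT$, and \eqref{GC} excludes localization.

The next lemma controls the singularity of $V$. Let $\delta(s)$ be the distance from $s$ to the set consisting of the integers and all endpoints of bonds. A tent function centered at $s$ shows that
\begin{equation}\label{eq:tent}
R_\omega(s,t)\geq\tfrac12\min(\delta(s),|t-s|).
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $g$ be a memory function, and let $n_j$ be the number of endpoints in $[j,j+1]$. Uniformly in $T>0$ and $j\in\Z$,
\[
\Gamma_{g,T}[n_j]+\Gamma_{g,T}\Big[\int_j^{j+1}\delta(s)^{-\theta/2}\dd s\Big]\leq C .
\]
\end{lemma}

\begin{proof}
A gap of length $a$ between consecutive zeros of $\delta$ contributes $Ca^{1-\theta/2}$ to the integral. By concavity, the integral is at most $C(n_j+1)^{\theta/2}$. Since $\int g(t)(1+t^{-\theta/2})\dd t<\infty$, we obtain from \eqref{eq:GNZ}, \eqref{eq:chi} and \eqref{eq:tent} that
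\[
\Gamma_{g,T}[n_j]\leq\int_j^{j+1}\dd s\int_\R\dd t\,g(|t-s|)\,\Gamma_{g,T}[\varphi(R_\omega(s,t))]\leq C\big(\Gamma_{g,T}[n_j]+1\big)^{\theta/2}.
\]
The left side is finite because $\Gamma_J[2^{|\omega|}]=Z_{2J}/Z_J<\infty$. As $\theta<2$, it is uniformly bounded.
\end{proof}

We now come to the deterministic estimate on which the dichotomy rests.

\begin{lemma}\label{lem:foster}
For every configuration $\omega$ and all $\ell,r>0$,
\[
\big|\{(s,t):-\ell\leq s<0<t\leq\ell,\ R_\omega(s,t)\leq r\}\big|\leq(2N+1)\,v_{[-\ell,\ell]}(8r)^2 .
\]
\end{lemma}

\begin{proof}
Let $D$ consist of $0$ and the left endpoints of the bonds covering $0$, so that $|D|\leq N+1$. Put
\[
B=\{s<0:R_\omega(s,t)\leq r\text{ for some }t>0\}.
\]
Suppose that $s\in B$, $f(s)=1$ and $f=0$ on $D$. The function $\tilde f=f\1_{(-\infty,0]}$ satisfies $Q_\omega(\tilde f)\leq Q_\omega(f)$ and vanishes at every $t>0$. Therefore
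\begin{equation}\label{eq:escape}
Q_\omega(f)\geq1/r .
\end{equation}

Let $x_1,\dots,x_m\in B$ have $R_\omega$-distance greater than $4r$ from each other and from $D$. We claim that $m\leq N$. Reduce the network to $S=D\cup\{x_1,\dots,x_m\}$. That is, write the minimum of $Q_\omega$ over functions with prescribed values on $S$ as
\[
\sum_{\{x,y\}\subset S}c_{xy}\big(f(x)-f(y)\big)^2 .
\]
The coefficients $c_{xy}\geq0$ define a connected network on $S$ with the same effective resistances. Foster's theorem \cite{Fo49} states that for such a network
\[
\sum_{\{x,y\}\subset S}c_{xy}R_\omega(x,y)=|S|-1 .
\]
Applying \eqref{eq:escape} to the minimizer with values $\1_{\{x_i\}}$ on $S$ gives $\sum_yc_{x_iy}\geq1/r$. Hence
\[
4m\leq\sum_{i=1}^m\sum_{y\in S\setminus\{x_i\}}c_{x_iy}R_\omega(x_i,y)\leq2(|S|-1)\leq2(m+N),
\]
which proves the claim.

Taking a maximal family, we see that $B$ is covered by at most $2N+1$ closed balls of radius $4r$. So $|B\cap[-\ell,\ell]|\leq(2N+1)v_{[-\ell,\ell]}(8r)$. For each $s\in B$, the admissible $t$ form a set of measure at most $v_{[-\ell,\ell]}(8r)$.
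\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balls}]
Suppose the conclusion fails. Then for every sufficiently large $k_0$ we have $\Gamma_{g,T}(H_{k,i})\leq k^{-3}$ for all $T$, all $k\geq k_0$ and all $|i|\leq Mk$. Let $G$ be the event that none of these $H_{k,i}$ occurs. It is a decreasing event. Put
\[
\eps=\sum_{k\geq k_0}(2Mk+1)k^{-3}.
\]
Let $\Gamma'$ be $\Gamma_{g,T}$ conditioned on the event $E$ that no bond of length less than $2^{k_0-1}$ covers $0$. This is a measure of the form \eqref{eq:Gamma} with a smaller kernel. It is therefore dominated by $\Gamma_{g,T}$, and $\Gamma'(G^c)\leq\eps$.

Let $a_k(r)$ be the area of the set of pairs $s<0<t$ with $2^{k-1}\leq t-s<2^k$ and $R_\omega(s,t)\leq r$. Since $\1_G(\omega+b)\leq\1_G(\omega)$, formulas \eqref{eq:GNZ} and \eqref{eq:dyadic} give
\begin{equation}\label{eq:closing}
\Gamma'[N\1_G]\leq2^{d/2}\,\Gamma'\Big[\1_G\sum_{k\geq k_0}\sum_{i\in\Z}g(2^{k-1})\chi(2^i)a_k(2^i)\Big].
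\end{equation}
On $G$, Lemma \ref{lem:foster} bounds the sum of the terms with $|i|\leq Mk$ by $(2N+1)\eps$.

For $i>Mk$ we use $a_k\leq4^k$. For $i<-Mk$, note that $t-s\geq1$ and $R_\omega(s,t)\leq r$ imply $\delta(s)\leq2r$, by \eqref{eq:tent}. Such $s$ have measure at most $4r(n_j+1)$ in $[j,j+1]$. Lemma \ref{lem:apriori} thus gives $\Gamma'[a_k(r)]\leq C4^kr$. By \eqref{eq:chi} and the choice of $M$,
\[
\sum_{|i|>Mk}\chi(2^i)\,\Gamma'[a_k(2^i)]\leq C4^k\big(2^{-Mk\theta/2}+2^{-Mk(1-\theta/2)}\big)\leq C2^{-k}.
\]

Consequently the finite number $x=\Gamma'[N\1_G]$ satisfies
\[
x\leq2^{d/2}\eps\,(2x+1)+C2^{-k_0},
\]
with $C$ independent of $T$ and $k_0$. Fix $k_0$ so large that $\eps\leq1/4$ and that this inequality forces $x\leq1/4$. Then $\Gamma'(N\geq1)\leq\Gamma'(G^c)+x\leq1/2$. By \eqref{eq:void} and Lemma \ref{lem:apriori},
\[
\Gamma_{g,T}(N=0)\geq\tfrac12\,\Gamma_{g,T}(E)\geq\tfrac12\exp(-C2^{k_0})
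\]
for all $T$. So \eqref{GC} holds, a contradiction.
\end{proof}

\section{Proof of the localization criterion}\label{sec:criterion}

For a bounded set $A\subset\R$ of positive measure, put $e_A=|A|^{-1}\int_Ae_s\,\dd s$. Then $\|e_A-e_{A'}\|_\omega^2$ is the variance, per coordinate, of the difference between the averages of the path over $A$ and $A'$. The following lemma shows that it can be made much smaller than the resistance diameters of the two sets.

\begin{lemma}\label{lem:glue}
Let $A,A'$ be sets of positive measure in an interval of length $L$, with $A$ to the left of $A'$. Assume that $R_\eta\leq16r$ on $A\times A$ and on $A'\times A'$. Let $J$ be a kernel with $J\geq\kappa$ on $A\times A'\times(0,\infty)$, and assume $\beta:=\kappa|A||A'|\chi(r)>0$. Then
\[
\Gamma_J^\eta\Big(\|e_A-e_{A'}\|_{\eta+\omega}>C\sqrt r\,\beta^{-1/4}\Big)\leq C(1+L/r)^{d/2}e^{-c\sqrt\beta},
\]
where $c,C$ depend only on $d$.
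\end{lemma}

\begin{proof}
We may assume $\beta\geq1$. The event is decreasing. By Lemma \ref{lem:compare}, it suffices to bound its probability when the kernel $J_0=\frac\kappa2\1_{A\times A'\times[1/r,\infty)}$ is added twice.

For a bond in the support of $J_0$ we always have
\[
\lambda\geq(1+uL)^{-d/2}\geq(1+L/r)^{-d/2}(ur)^{-d/2}.
\]
Once one such bond is present in addition to $\eta$, the resistance is at most $33r$ on $A\times A'$, and so $\lambda\geq(34ur)^{-d/2}$. With $a=\frac12 34^{-d/2}\beta$, this gives
\[
Z_{J_0}^\eta\geq(1+L/r)^{-d/2}\sum_{n\geq0}\frac{a^n}{n!}.
\]
Thus the first step adds no bond with probability at most $(1+L/r)^{d/2}e^{-a}$.

Suppose it adds a bond, and let $\eta'$ be the resulting total configuration. By Lemma \ref{lem:compare} b) and thinning, we may replace the second step by a Poisson process $\omega$ of intensity $(34ur)^{-d/2}\nu_{J_0}$. Its number $q$ of bonds has mean $a$, and $q\geq a/2$ except with probability $e^{-a/8}$. Given $q$, the pairs of endpoints $(s_j,t_j)$ are independent and uniform on $A\times A'$.

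The vectors $y_j=e_{t_j}-e_{s_j}$ have mean $y=e_{A'}-e_A$ and satisfy $\|y_j\|_{\eta'}^2\leq33r$. Let $\bar y$ be their average. The mean of $\|\bar y-y\|_{\eta'}$ is at most $\sqrt{33r/q}$, and changing one $y_j$ changes this norm by at most $2\sqrt{33r}/q$. By the bounded differences inequality \cite{McD89},
\[
\|\bar y-y\|_{\eta'}\leq\sqrt{33r/q}+\sqrt r\,q^{-1/4}
\]
except with probability $e^{-\sqrt q/66}$. All new conductances are at least $1/r$, so for every $f$,
\[
\langle\bar y,f'\rangle^2\leq\frac1q\sum_{j=1}^q\big(f(t_j)-f(s_j)\big)^2\leq\frac rq\,Q_{\eta'+\omega}(f).
\]
Hence $\|\bar y\|_{\eta'+\omega}\leq\sqrt{r/q}$. Together these bounds give $\|y\|_{\eta'+\omega}\leq8\sqrt r\,q^{-1/4}$. Adding the three exceptional probabilities completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
We use half of $h$ to build balls of positive density, and the other half to attach given points to them.

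\emph{Step 1: balls of positive density.} In this step, constants depend only on $d$ and $\xi$. Put
\[
\beta_0=\kappa\rho^2\ell^2\chi(r),\qquad\gamma=\frac{2-\xi}4,\qquad L_j=2^{j+2}\ell,\qquad\eps_j=\eps_02^{-\gamma j},
\]
where $\eps_0$ is chosen so that $\sum_{j\geq1}\eps_j=1/64$. For $0\leq j\leq m$, divide $[0,L_m]$ into \emph{$j$-blocks} of length $L_j$. The \emph{spread} of a set $A$ is $\sup_{s\in A}\|e_s-e_A\|$, with the norm of the current configuration. It can only decrease when bonds are added.

Sample a configuration from $\Gamma_{g,[0,L_m]}$. Assign to each $0$-block the selected $r$-ball of its middle half. These sets have spread at most $\sqrt{2r}$, and their distances from each other on the real line are at least $2\ell$. For large $m$, at least half of the $0$-blocks have their center at distance at least $T$ from the ends of $[0,L_m]$. By (i) and Lemma \ref{lem:compare} a), the expected total measure of the assigned sets is then at least $2^{m-1}\rho\ell/2=\rho L_m/16$.

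For $j=1,\dots,m$ we treat the $j$-blocks one at a time. Let $A,A'$ be the sets assigned to the two halves of a block. Add the kernel $h(t-s)/2$, restricted to $s$ in the left half and $t$ in the right half. By (ii), it is at least $\frac\kappa22^{-(j+2)\xi}$ on $A\times A'$. Suppose that both sets have spread at most $2\sqrt r$ and measure at least $\eps_j\rho L_j$. Then Lemma \ref{lem:glue} applies with $\beta\geq c\beta_04^{\gamma j}$, and gives
\begin{equation}\label{eq:merge}
\|e_A-e_{A'}\|\leq C_1\sqrt r\,\beta_0^{-1/4}2^{-\gamma j/2}
\end{equation}
except with conditional probability at most
\[
C(1+2^{j+2}\ell/r)^{d/2}\exp\big(-c\sqrt{\beta_0}\,2^{\gamma j}\big)\leq\eps_j\rho .
\]
By (iii), the last inequality holds for all $j\geq1$ if $C_*$ is large enough.

If \eqref{eq:merge} holds, assign $A\cup A'$ to the block. Otherwise assign the larger of the two sets. Since $e_{A\cup A'}$ is a convex combination of $e_A$ and $e_{A'}$, the spread of the union exceeds the larger of the two spreads by at most $\|e_A-e_{A'}\|$. For large $C_*$, all spreads are therefore at most
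\[
\sqrt{2r}+C_1\sqrt r\,\beta_0^{-1/4}\sum_{j\geq1}2^{-\gamma j/2}\leq2\sqrt r,
\]
as was supposed above.

The expected measure discarded in a $j$-block is at most $2\eps_j\rho L_j$. Indeed, either the discarded set has measure less than $\eps_j\rho L_j$, or an event of conditional probability at most $\eps_j\rho$ has occurred. The total expected loss is at most $\rho L_m/32$. So the final set has expected measure at least $\rho L_m/32$, and its resistance diameter is at most $16r$.

The kernels added in different blocks have disjoint supports, up to null sets. Put $g_1=g+h/2$ and $r'=17r$. Lemma \ref{lem:compare} gives
\[
\Gamma_{g_1,[0,L_m]}[v_{[0,L_m]}(r')]\geq\rho L_m/32\qquad\text{for all large }m .
\]
Every long interval $I$ contains a translate of some $[0,L_m]$ with $L_m\geq|I|/2$. Since $v_I\leq|I|$, we conclude with $\rho'=\rho/128$ that
\begin{equation}\label{eq:dense}
\Gamma_{g_1,I}\big(v_I(r')\geq\rho'|I|\big)\geq\rho'\qquad\text{for all sufficiently long }I .
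\end{equation}

\emph{Step 2: bounded mean resistance.} By \eqref{eq:mixture} and Lemma \ref{lem:compare} a), it suffices to bound $\Gamma_{g+h,[0,t]}[R_\omega(0,t)]$ uniformly in large $t$. Constants, including the large integer $k_1$, may now depend on all data except $t$.

Let $m$ be the largest integer with $8\cdot4^m\leq t$. For $k_1\leq k\leq m$, put $I_k=[2\cdot4^k,3\cdot4^k]$ and $I_k'=t-I_k$. Sample from $\Gamma_{g_1,[0,t]}$, and let $A_k,A_k'$ be the selected $r'$-balls of these intervals. Divide $I_k$ into $k^2$ equal parts. Our configuration dominates independent samples on these parts, so by \eqref{eq:dense},
\[
|A_k|\geq4^kk^{-3}\quad\text{except with probability at most}\quad(1-\rho')^{k^2}\leq16^{-k}.
\]
The same holds for $A_k'$.

The \emph{links of level} $k<m$ are $(I_k,I_{k+1})$ and $(I_{k+1}',I_k')$. The only link of level $m$ is $(I_m,I_m')$. For each link in turn, add the kernel $h/2$ between its two intervals. At level $k$ the bonds involved have lengths in $[4^k,32\cdot4^k]$. If the two selected balls satisfy the volume bounds above, Lemma \ref{lem:glue} applies with $r'$ in place of $r$ and with $\beta\geq c4^{4\gamma k}k^{-6}$. Here $\chi(r')>0$ by (iii) and \eqref{eq:chi}.

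Call level $k$ \emph{good} if in the final configuration $\|e_A-e_{A'}\|\leq2^{-\gamma k}$ for the selected balls $A,A'$ of each of its links. For large $k_1$, level $k$ fails to be good with probability at most $6\cdot16^{-k}$. Let $K$ be the least integer in $[k_1,m+1]$ such that all levels in $[K,m]$ are good. Then the mean of $4^K$ is bounded uniformly in $t$.

If $K\leq m$, the triangle inequality along $e_0,e_{A_K},\dots,e_{A_m},e_{A'_m},\dots,e_{A'_K},e_t$ gives
\[
\|e_t-e_0\|\leq2\sqrt{3\cdot4^K}+2\sum_{k\geq1}2^{-\gamma k}.
\]
If $K=m+1$, then $\|e_t-e_0\|^2\leq t\leq8\cdot4^K$. In both cases the resistance between $0$ and $t$ is at most $C4^K$. By Lemma \ref{lem:compare}, $\Gamma_{g+h,[0,t]}$ dominates the final configuration, and the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm:dichotomy}, \ref{thm:diagram} and \ref{thm:rough}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
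Take $k,i,T$ from Proposition \ref{prop:balls}, with $k$ large, and put
\[
\ell=2^k,\qquad r=2^{i+3},\qquad x=\big(k^3g(\ell/2)\chi(2^i)\big)^{-1/2},\qquad\rho=k^{-3}x/\ell .
\]
Then $v_{[-\ell,\ell]}(r)>x$ with probability greater than $k^{-3}$. This gives (i) of Proposition \ref{prop:criterion}. It also gives $x<2\ell$, so that $\rho\leq1$.

By \eqref{eq:regular} and the assumption on $h$, condition (ii) holds with $\kappa=ck^{12}g(\ell/2)$, where $c$ does not depend on $k$. By \eqref{eq:chi},
\[
\kappa\rho^2\ell^2\chi(r)\geq ck^{12}k^{-6}k^{-3}=ck^3 .
\]
On the other hand, $|i|\leq Mk$, the bound \eqref{eq:chi} and the boundedness of $g$ imply $\log(2+\ell/r+1/\rho)\leq Ck$. So (iii) holds for large $k$, and $g+h$ is localizing.
\end{proof}

For the remaining proofs we need a version of the criterion that involves only one finite interval. Put
\[
\Delta_T(\alpha,\xi)=\frac1{2T}\int_{-T}^T\Gamma_{g_{\alpha,\xi},T}[R_\omega(0,s)]\,\dd s\leq\frac T2 .
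\]
This is continuous in $(\alpha,\xi)$, by dominated convergence in \eqref{eq:Gamma}.

\begin{lemma}\label{lem:finite}
Let $1<\xi\leq\xi_0<2$. Then $g_{\alpha,\xi}$ is localizing if and only if there are $T\geq1$ and $r>0$ with
\begin{equation}\label{eq:finite}
r>2\Delta_T(\alpha,\xi),\qquad\alpha T^{2-\xi}\chi(r)>4C_*(d,\xi_0)\log^2(3+T/r).
\end{equation}
\end{lemma}

\begin{proof}
If $g_{\alpha,\xi}$ is localizing, choose $r>2\sup_T\Delta_T$ with $\chi(r)>0$, and then take $T$ large.

Conversely, assume \eqref{eq:finite}. Apply Proposition \ref{prop:criterion} with exponent $\xi_0$ and
\[
g=g_{\alpha,\xi}\1_{[0,2T)},\quad h=g_{\alpha,\xi}\1_{[2T,\infty)},\quad\ell=T,\quad\rho=1,\quad\kappa=\alpha T^{-\xi}/4 .
\]
The truncation does not change the measure on $[-T,T]$. By Markov's inequality, the ball of radius $r$ around $0$ has expected measure at least $2T(1-\Delta_T/r)\geq T$ in $[-T,T]$. This is (i). Conditions (ii) and (iii) are immediate.
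\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
Let $\mathcal L$ be the set of $(\alpha,\xi)\in(0,\infty)\times(1,2)$ for which $g_{\alpha,\xi}$ is localizing. It is preserved by increasing $\alpha$ and by decreasing $\xi$. It is open, by Lemma \ref{lem:finite} with some $\xi_0\in(\xi,2)$. Taking $T=1$ and a fixed $r>1$ with $\chi(r)>0$ in \eqref{eq:finite} shows that $(\alpha,\xi)\in\mathcal L$ for large $\alpha$. Hence
\[
\alpha_c(\xi)=\inf\{\alpha:(\alpha,\xi)\in\mathcal L\}
\]
is finite and non-decreasing. Openness of $\mathcal L$ gives a) and right-continuity.

If $1<\xi'<\xi<2$, then $h=g_{\alpha,\xi'}-g_{\alpha,\xi}$ is admissible in Theorem \ref{thm:dichotomy} for $g=g_{\alpha,\xi}$. Therefore
\begin{equation}\label{eq:implication}
(\alpha,\xi')\notin\mathcal L\quad\Longrightarrow\quad g_{\alpha,\xi}\text{ satisfies \eqref{GC}}.
\end{equation}
By monotonicity, this extends to all $\xi>\xi'$. If $\alpha<\alpha_c(\xi-)$, there is $\xi'<\xi$ with $\alpha<\alpha_c(\xi')$, and b) follows.

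Finally, let $\xi_c(\alpha)=\sup(\{1\}\cup\{\xi:(\alpha,\xi)\in\mathcal L\})$. Localization holds for $1<\xi<\xi_c(\alpha)$. For $\xi>\xi_c(\alpha)$, condition \eqref{GC} follows from \eqref{eq:implication} if $\xi_c(\alpha)<2$, and from Proposition \ref{prop:location} a) if $\xi_c(\alpha)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Here $\mu(\dd u)=cu^{\theta/2-1}\dd u$, and so $\chi(r)=c'r^{-\theta/2}$. Since $g_{\alpha,\xi}$ is not localizing, the second inequality in \eqref{eq:finite} fails for $r=3\max(\Delta_T,1)$ and every $T\geq1$. Thus
\[
\max(\Delta_T,1)^{\theta/2}\geq c\,T^{2-\xi}/\log^2(3+T).
\]
The right side diverges, and the claim follows from \eqref{eq:mixture}.
\end{proof}

\begin{remark}
Every index $\xi\in(1,2)$ admits regularly varying memory functions for which the two thresholds in $\alpha$ coincide. Take $g_{\alpha,\xi}(t)\exp(-\zeta\sqrt{\log(1+t)})$ with $\zeta>0$. It satisfies \eqref{eq:regular} with any exponent in $(\xi,2)$, and decreasing $\zeta$ gains more than any power of a logarithm. So \eqref{eq:implication} holds with $\zeta$ in the role of $\xi$. The localization threshold is monotone in $\zeta$, and hence equals the threshold for \eqref{GC} for all but countably many $\zeta$.
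\end{remark}

\section{Proof of Proposition \ref{prop:location}}\label{sec:location}

\begin{proof}[Proof of a)]
By \eqref{eq:GNZ}, \eqref{eq:tent} and Lemma \ref{lem:apriori},
\[
\Gamma_{g,T}[N]\leq C\sum_{j\geq0}\int_j^\infty g(t)\,\dd t+C\int_0^\infty t^{1-\theta/2}g(t)\,\dd t<\infty,
\]
uniformly in $T$. Now use \eqref{eq:void} and \eqref{eq:GCN}.
\end{proof}

\begin{proof}[Proof of b)]
Write $a=\theta/2<1$, $\eps=\int_0^\infty t^{1-a}g(t)\,\dd t$ and $I_L=(-L,L)$. A bond \emph{touches} $I_L$ if it has an endpoint there. Fix $u_0<\infty$. Call $(J,\eta)$ \emph{$L$-admissible} if $J\leq g(t-s)\1_{\{u\leq u_0\}}$ and no bond of $\eta$ touches $I_L$. Define
\[
\caR_L(\omega)^{-1}=\inf\{Q_\omega(f):f(0)=1,\ f=0\text{ outside }I_L\},\qquad
\tau(L)=\sup\Gamma_J^\eta[\caR_L^{-a}],
\]
with the supremum taken over $L$-admissible pairs. The quantity $\caR_L$ depends only on the bonds touching $I_L$ and increases with $L$. It is a lower bound for $R_\omega(0,t)$ when $|t|\geq L$.

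Let $L'\leq L$, and let $E$ be an event determined by the bonds not touching $I_{L'}$. Conditioning on these bonds produces an $L'$-admissible pair. So for $L$-admissible $(J,\eta)$,
\begin{equation}\label{eq:condition}
\Gamma_J^\eta[\1_E\caR_L^{-a}]\leq\Gamma_J^\eta(E)\,\tau(L').
\end{equation}

We claim that for small $\eps$,
\begin{equation}\label{eq:tau}
\tau(L)\leq32L^{-a}\qquad\text{for all }L>0 .
\end{equation}
Since $\lambda\leq1$, the mean density of endpoints of $\omega$ is at most $2\|g\|_1\mu((0,u_0])$. A tent function therefore gives $\tau(L)\leq2^aL^{-a}+C(g,u_0)L^{1-a}$, which proves \eqref{eq:tau} for small $L$. It remains to deduce the bound at $L$ from its validity on $(0,L/2]$. The constants in this deduction depend only on $a$ and $C_0$.

Let $(J,\eta)$ be $L$-admissible and $|s|<L/2$. Translating by $-s$ and using the induction hypothesis, we get
\[
\Gamma_J^\eta[\varphi(R_{\eta+\omega}(s,t))]\leq32C_0\min(|t-s|,L/2)^{-a}.
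\]
Call a bond \emph{long} if its length is at least $L/8$, and \emph{short} otherwise. By \eqref{eq:GNZ}, the short bonds touching $I_{L/2}$ have expected total length at most $C\eps L$. For $L'\leq L/2$, the expected number of long bonds touching $I_{L'}$ is at most
\[
CL'L^{-a}\int_{L/8}^\infty g(t)\,\dd t\leq C\eps L'/L .
\]

Let $E_0$ be the event that the short bonds touching $I_{L/2}$ but not $I_{L/8}$ have total length greater than $L/8$. For $j\geq1$, let $E_j$ be the event that some long bond touches $I_{2^{-j}L}$ but not $I_{2^{-j-1}L}$. Then $\Gamma_J^\eta(E_j)\leq C\eps2^{-j}$ for all $j\geq0$.

Suppose that no $E_j$ occurs. Then almost surely no long bond touches $I_{L/2}$. The short bonds touching $I_{L/8}$ lie in $I_{L/4}$. So each of $[-L/2,-L/4]$ and $[L/4,L/2]$ contains a set of measure $L/8$ that is not covered by any bond touching $I_{L/2}$. Let $f$ rise from $0$ to $1$ with constant slope on the first set, fall back to $0$ on the second, and have slope zero elsewhere. No bond contributes to $Q_\omega(f)$, and so $\caR_L\geq L/16$.

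Using \eqref{eq:condition} on each $E_j$, we obtain
\[
\Gamma_J^\eta[\caR_L^{-a}]\leq16^aL^{-a}+C\eps\,\tau(L/8)+C\eps\sum_{j\geq1}2^{-j}\tau(2^{-j-1}L)\leq(16+C\eps)L^{-a}.
\]
This proves \eqref{eq:tau} for $\eps\leq\eps_*:=16/C$.

Now take $J=g(t-s)\1_{\{s,t\in[-T,T],\,u\leq u_0\}}$. By \eqref{eq:GNZ} and \eqref{eq:tau}, $\Gamma_J[N]\leq32C_0\eps$. Apply \eqref{eq:void} and let $u_0\to\infty$. This gives $\Gamma_{g,T}(N=0)\geq e^{-32C_0\eps}$ for all $T$.
\end{proof}

\begin{proof}[Proof of c)]
By monotonicity we may take $\xi=2-\theta/2$. Fix $\alpha>0$, write $g=g_{\alpha,\xi}$, and put $\psi(t)=\Gamma_{g,[0,t]}[R_\omega(0,t)]$.

For $t\geq1$, let $\omega$ consist of independent samples on the two halves of $[0,t]$. Then add the kernel $g$ between $s\in[0,t/20]$ and $s'\in[19t/20,t]$. In the Poisson process of Lemma \ref{lem:compare} b), the bonds with $u\geq4/R_\omega(s,s')$ have density
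\[
c\,g(s'-s)R_\omega(s,s')^{-\theta/2}\geq c't^{-2}
\]
in $(s,s')$. Thin them to the constant density $c't^{-2}$. With a probability $p>0$ independent of $t$ and $\omega$, at least one bond remains, and we can choose one whose endpoints are uniform and independent of $\omega$. By the triangle inequality, the resistance between $0$ and $t$ is then at most
\[
R_\omega(0,s)+\tfrac14R_\omega(s,s')+R_\omega(s',t)\leq\tfrac14R_\omega(0,t)+\tfrac54\big(R_\omega(0,s)+R_\omega(s',t)\big).
\]
Lemma \ref{lem:compare} now gives
\[
\psi(t)\leq\big(1-\tfrac34p\big)\,2\psi(t/2)+\tfrac52p\sup_{s\leq t/20}\psi(s).
\]
Choose $\eps\in(0,1)$ with $(1-\frac34p)2^\eps+\frac52p\,20^{\eps-1}\leq1$. Since $\psi(t)\leq t$, induction over dyadic intervals gives $\psi(t)\leq t^{1-\eps}$ for all $t$. Hence $\Delta_T\leq T^{1-\eps}$. By Theorem \ref{thm:rough}, this is impossible if $\alpha\leq\alpha_c(\xi)$.
\end{proof}

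\section{The localized phase in infinite volume}\label{sec:infinite}

We finally show that in the localized phase the path fluctuates around a fixed random center.

\begin{prop}
For every memory function $g$, the law of $(X_{0,t})_{t\in\R}$ under $\bbP_{g,T}$ converges weakly to a measure $\bbP_{g,\infty}$ with stationary increments. If $g$ is localizing, there is a stationary, square integrable process $(Y_t)$ such that $X_{s,t}=Y_t-Y_s$ almost surely under $\bbP_{g,\infty}$, for all $s,t$.
\end{prop}

\begin{proof}
The characteristic function of finitely many increments under $\mathbf P_\omega$ has the form $\exp(-\frac12\sum_{j=1}^d\|y_j\|_\omega^2)$, which is increasing in $\omega$. By Lemma \ref{lem:compare} a), its mean under $\Gamma_{g,I}$ increases with $I$. The limit as $I\uparrow\R$ therefore exists, and it is translation invariant because it does not depend on the exhaustion. Tightness follows from $\mathbf E_\omega[|X_{s,t}|^4]\leq C|t-s|^2$.

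If $g$ is localizing, the increments are bounded in $L^2(\bbP_{g,\infty})$ by Fatou's lemma. Then so are the variables $Y^{(n)}=-\frac1n\int_0^nX_{0,s}\,\dd s$. With $\vartheta_t$ denoting the time shift of the increments,
\[
Y^{(n)}\circ\vartheta_t-Y^{(n)}=X_{0,t}-\frac1n\int_0^tX_{s,n+s}\,\dd s\longrightarrow X_{0,t}\qquad\text{in }L^2 .
\]
Let $Y$ be a weak subsequential limit of $Y^{(n)}$, and put $Y_t=Y\circ\vartheta_t$.
\end{proof}

\section*{Appendix: Polaron models with long memory}

This appendix is background and is not used in the proofs. Take $V$ bounded for simplicity. By (V1), $V(x)=\int e^{ik\cdot x}\hat V(k)\,\dd k$ with $\hat V\geq0$ integrable. Also $(1+t)^{-\xi}=c_\xi\int_0^\infty e^{-Et}E^{\xi-1}e^{-E}\dd E$. Consider bosons with momentum $k$ and energy $E$, and the Hamiltonian
\[
H=\frac12p^2+\int E\,a^*a\,\dd k\,\dd E+\int w(k,E)\big(e^{ik\cdot x}a+e^{-ik\cdot x}a^*\big)\dd k\,\dd E,
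\]
where $a=a(k,E)$ and $w(k,E)^2=\alpha c_\xi\hat V(k)E^{\xi-1}e^{-E}$. Integrating out the field as in the appendix of \cite{BP22} gives \eqref{eq:measure} with $g=g_{\alpha,\xi}$.

The range $1<\xi<2$ thus describes a particle coupled in a translation invariant way to a sub-Ohmic bath. By \cite[Section 2]{BP22}, \eqref{GC} holds exactly when the spectral measure of the Fock vacuum, for the Hamiltonian at total momentum zero, has an atom at the bottom of its support. So off the critical curve the particle either has a positive quasi-particle weight or is self-trapped.

\end{document}
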